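\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Mod}{\textbf{\textup{-Mod}}}
\newcommand{\Geom}{\mathbf{Geom}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem*{cons}{Construction}
\theoremstyle{remark}
\newtheorem{exam}[lemma]{Example}

\title[Morita equivalence via generic models]{A short proof of the syntactic
characterization of Morita equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

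\begin{document}

\begin{abstract}
Tsementzis showed that two coherent theories have equivalent classifying
toposes exactly when they have a common extension by definitions of sorts,
functions and relations, in the sense of Barrett and Halvorson. We give a short
proof. The common extension is read off from two generic models in one topos,
and is reached from either theory in eight steps. The geometric, regular,
cartesian and first-order forms of the theorem are also obtained.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Johnstone \cite{Elephant} calls two theories Morita equivalent when their
classifying toposes are equivalent. Barrett and Halvorson \cite{BH} use the
same name for a syntactic relation: the two theories can be extended to a
single theory by repeatedly defining relations, functions, and product,
coproduct, sub- and quotient sorts. Tsementzis named these relations J-Morita
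and T-Morita equivalence, and showed that they agree for coherent theories
\cite[Theorem 4.7]{Ts}.

The purpose of this paper is to simplify the proof. In \cite{Ts}, one direction
recodes terms and formulas by two inductions, with cases for each kind of sort,
and then applies the Comparison Lemma. The other passes through the internal
theories of the syntactic categories and of their pretopos completions,
compares two auxiliary theories axiom by axiom, and appeals to the transitivity
of T-Morita equivalence. We need none of these arguments. Our only input,
besides elementary categorical logic, is the construction of the classifying
topos from the syntactic site.

The first direction follows from universal properties. For the second, we put
generic models of both theories in one topos. A subobject of a product of sorts
of a generic model is definable precisely when it is compact, and compactness
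does not refer to a language. This lets each theory define the sorts of the
other, by way of some auxiliary sorts. Since the two sides must end with the
same signature, each must also define the auxiliary sorts of the other, and
this threatens an infinite regress. But once a side has the other's original
sorts, it can simply repeat the other's auxiliary steps. The two sides then
arrive at the same generic model, so their theories agree without any axiom
being checked.

The closest earlier argument known to us is due to Hutzler
\cite[\S2.3]{Hutzler}. He joins two generic models into one structure to show
that geometric theories with the same classifying topos have a common
\emph{equivalence extension}, meaning a geometric extension that leaves the
categories of models unchanged. That condition is semantic, and his result
does not supply chains of sort definitions or coherent axioms. We take from him
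the idea of joining the models, Corollary \ref{generic} below, and the method
of finding explicit definitions in a generic model, which rests on Caramello's
definability theorem \cite[Theorem 6.1.3]{Caramello}. Proposition \ref{reduct}
carries over to toposes what Barrett and Halvorson prove for models in sets.
Lemma \ref{compact}, and the presentation of an object as a quotient of a
finite sum of definable ones, belong to the classical theory of coherent
toposes (\cite{MR}, \cite[D3.3]{Elephant}); we prove what we use. Our
contribution is the direct construction of the two chains in Section
\ref{jtot}. For the related comparisons with Shelah's $T^{\mathrm{eq}}$ and
with bi-interpretability, see \cite{Harnik,McE,DPM}.

\medskip
\emph{Outline of the Paper.} Section \ref{prelim} collects the facts about
generic models, and Section \ref{tj} gives the two definitions. Sections
\ref{ttoj} and \ref{jtot} prove the two implications of the main result,
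Theorem \ref{main}. The rest is supplementary: Section \ref{gen} treats other
logics, and Section \ref{app} draws some consequences and examines a side
condition on inhabited sorts stated in \cite{Ts}.

\section{Preliminaries}\label{prelim}

Syntax, deduction and semantics are those of \cite[D1]{Elephant}; in particular
sorts may be empty. Until Section \ref{gen}, all theories, formulas and
sequents are coherent. ``Topos'' means Grothendieck topos.

A \emph{cover} of an object of a topos is a jointly epimorphic family of arrows
into it. An object is \emph{compact} if each of its covers has a finite
subcover. Covers are stable under pullback and composition, so an object with a
finite cover by compact objects is compact.

For a structure $M$ in a topos and a list of sorts $\vec A$, put
$M\vec A=MA_1\times\dots\times MA_n$. The objects
$\sem{\vec x.\phi}_M\subseteq M\vec A$ that interpret formulas in context are
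called \emph{$M$-definable}. Every homomorphism $M\to M'$ maps
$\sem{\vec x.\phi}_M$ into $\sem{\vec x.\phi}_{M'}$ \cite[D1.2.9]{Elephant}.

A model $U$ of $\T$ in a topos $\E$ is \emph{generic} if
\[
\Geom(\F,\E)\longrightarrow\T\Mod(\F),\qquad f\longmapsto f^*U
\]
is an equivalence for every topos $\F$. Then $\E$ is the \emph{classifying
topos} of $\T$, and the pair $(\E,U)$ is unique up to equivalence.

We recall its construction. The syntactic category $\C_\T$ has formulas in
context $\{\vec x.\phi\}$ as objects and provable equivalence classes
$[\theta]$ of provably functional formulas as arrows. A sieve on an object is
$J$-covering if it contains finitely many arrows whose images have that object
as their union.

\begin{theo}[{\cite[D1.4 and D3.1.9]{Elephant}}]\label{site}
Representable presheaves are $J$-sheaves, so there is a full and faithful
Yoneda functor $\yo\colon\C_\T\to\Sh(\C_\T,J)$. This topos contains a generic
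model $U$ of $\T$, in which $\sem{\vec x.\phi}_U=\yo\{\vec x.\phi\}$ and the
graph of $\yo[\theta]$ is defined by $\theta$. A sequent holds in $U$ if and
only if $\T$ proves it.
\end{theo}

By uniqueness, the last sentence applies to every generic model of $\T$.

\begin{lemma}\label{compact}
Let $U$ be a generic model of $\T$ in $\E$.
\begin{enumerate}
\item[(a)] Every object of $\E$ has a cover by $U$-definable objects, and every
arrow between $U$-definable objects has a $U$-definable graph.
\item[(b)] A subobject of $U\vec A$ is $U$-definable if and only if it is
compact.
\item[(c)] An arrow $D\to Y$ with $D$ compact and $Y$ $U$-definable has a
compact kernel pair $D\times_YD$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $U$ as in Theorem \ref{site}, so that the definable objects are the
representables. Then (a) holds because the representables generate and $\yo$ is
full.

(b) Suppose given a cover of $\yo X$. Covers of sheaves are locally surjective
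\cite[III.7]{MM}, so the arrows $g$ into $X$ for which $\yo g$ factors through
a member of the cover form a $J$-covering sieve. Finitely many such $g$ already
cover $X$, so finitely many members cover $\yo X$. Thus definable objects are
compact. Conversely, a compact $R\subseteq U\vec A$ has a finite cover by
definable objects $Z_i$. If $\theta_i(\vec z_i,\vec x)$ defines the graph of
$Z_i\to R\subseteq U\vec A$, then $\bigvee_i\exists\vec z_i\,\theta_i$ defines
$R$.

(c) Take a finite cover of $D$ by definable objects $Z_i$, and let $\theta_i$
define the graph of $Z_i\to D\to Y$. The finitely many objects
$Z_i\times_YZ_j$ cover $D\times_YD$. They are defined by the formulas
$\exists\vec y\,(\theta_i(\vec z,\vec y)\wedge\theta_j(\vec w,\vec y))$, so
they are compact by (b).
\end{proof}

\section{T-Morita and J-Morita}\label{tj}

A sort $A$ of a theory is \emph{inhabited} if the theory proves
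$\top\vdash\exists x{:}A\,\top$. As in \cite{Ts}, every theory is assumed to
have at least one inhabited sort.

\begin{defin}
Two theories are \textbf{J-Morita equivalent} when their classifying toposes
are equivalent.
\end{defin}

\begin{defin}[\cite{BH,Ts}]\label{ext}
Let $\T$ have signature $\Sigma$. A \textbf{Morita extension} of $\T$ is
obtained by adjoining any set of definitions of the following kinds. Each
definition introduces its own new symbols together with the displayed axioms.
The sorts $A,A_i,B$ and the formula $\phi$ belong to $\Sigma$, and $n\geq1$.
\begin{enumerate}
\item A \emph{product sort} $S$, with $\pi_i\colon S\to A_i$ for
$1\leq i\leq n$:
\[
\top\vdash_{\vec x}\exists s\bigwedge_i\pi_i(s)=x_i,\qquad
\bigwedge_i\pi_i(s)=\pi_i(t)\vdash_{s,t}s=t.
\]
\item A \emph{coproduct sort} $S$, with $\rho_i\colon A_i\to S$ for
$1\leq i\leq n$:
\begin{gather*}
\top\vdash_s\bigvee_i\exists x_i\,\rho_i(x_i)=s,\qquad
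\rho_i(x)=\rho_i(y)\vdash_{x,y}x=y,\\
\rho_i(x)=\rho_j(y)\vdash_{x,y}\bot\quad(i\neq j).
\end{gather*}
\item A \emph{subsort} $S$, with $\iota\colon S\to A$:
\[
\phi(x)\dashv\vdash_x\exists s\,\iota(s)=x,\qquad
\iota(s)=\iota(t)\vdash_{s,t}s=t.
\]
\item A \emph{quotient sort} $S$, with $\epsilon\colon A\to S$, where $\T$
proves that $\phi$ is an equivalence relation:
\[
\phi(x,y)\dashv\vdash_{x,y}\epsilon(x)=\epsilon(y),\qquad
\top\vdash_s\exists x\,\epsilon(x)=s.
\]
\item A \emph{relation symbol} $R$ on a list $\vec A$, with
$R(\vec x)\dashv\vdash_{\vec x}\phi(\vec x)$.
\item A \emph{function symbol} $f\colon\vec A\to B$, with
$f(\vec x)=y\dashv\vdash_{\vec x,y}\phi(\vec x,y)$, where $\T$ proves that
$\phi$ is total and single-valued.
\end{enumerate}
The list $\vec A$ in (5) and (6) may be empty.
\end{defin}

\begin{defin}
A \emph{Morita chain} is a finite sequence of theories, each a Morita extension
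of the one before. Two theories are \textbf{T-Morita equivalent} when, after a
renaming that makes their signatures disjoint, they are the first terms of
Morita chains whose last terms are \emph{logically equivalent}, that is, have
the same signature and prove the same sequents.
\end{defin}

Section 2 of \cite{Ts} also asks that new sorts be formed only from inhabited
ones, although Construction 1 there forms products of arbitrary sorts. We
follow the construction and omit this side condition. We show in Section
\ref{app} that our chains obey it when all sorts of the two theories are
inhabited, and that imposing it in general would make the theorem false.

\section{T-Morita to J-Morita}\label{ttoj}

Each kind of sort definition expresses a universal property, so it should not
change the category of models. We check this and then apply the definition of a
generic model. Fix a Morita extension $\T^+$ of $\T$.

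\begin{prop}\label{reduct}
For every topos $\F$, the reduct functor $\T^+\Mod(\F)\to\T\Mod(\F)$ is full,
faithful and surjective on objects.
\end{prop}

\begin{proof}
Let $M$ be a model of $\T$ in $\F$. For an expansion $N$ of $M$, the axioms in
Definition \ref{ext} say, respectively:
\begin{enumerate}
\item the $N\pi_i$ form a product cone;
\item the $N\rho_i$ are disjoint monomorphisms that cover $NS$, that is, they
form a coproduct cocone;
\item $N\iota$ is a monomorphism with image $\sem\phi_M$;
\item $N\epsilon$ is an epimorphism with kernel pair $\sem\phi_M$, that is, a
coequalizer of the equivalence relation $\sem\phi_M$;
\item $NR=\sem\phi_M$;
\item the graph of $Nf$ is the functional relation $\sem\phi_M$.
\end{enumerate}
Here we use that in a topos coproducts are disjoint and stable, and equivalence
relations and epimorphisms are effective. All these objects and arrows exist in
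$\F$, so $M$ expands to a model of $\T^+$.

Now let $N,N'$ be models of $\T^+$ and $h\colon M\to M'$ a homomorphism of
their reducts. It maps each $\sem\phi_M$ into $\sem\phi_{M'}$. Hence the
universal properties in (1)--(4) give, for each new sort $S$, exactly one arrow
$NS\to N'S$ that together with $h$ respects the symbols $\pi_i$, $\rho_i$,
$\iota$ or $\epsilon$ attached to $S$. For the same reason $h$ respects the
symbols in (5) and (6). So $h$ extends uniquely to a homomorphism $N\to N'$.
\end{proof}

\begin{cor}\label{generic}
A model $N$ of $\T^+$ in $\E$ is generic if and only if its reduct $M$ is a
generic model of $\T$.
\end{cor}

\begin{proof}
The functor $f\mapsto f^*M$ is the functor $f\mapsto f^*N$ followed by the
equivalence of Proposition \ref{reduct}.
\end{proof}

\begin{theo}\label{forward}
T-Morita equivalent theories are J-Morita equivalent.
\end{theo}

\begin{proof}
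A generic model of $\T$ expands to a model of $\T^+$ in the same topos, which
is generic by Corollary \ref{generic}. So the classifying topos is constant
along a Morita chain. It is also unaffected by renaming and by logical
equivalence.
\end{proof}

\section{J-Morita to T-Morita}\label{jtot}

We prove the converse with a bound on the length of the chains.

\begin{theo}\label{backward}
Let $\T$ and $\T'$ be J-Morita equivalent theories with disjoint signatures
$\Sigma$ and $\Sigma'$. Then eight successive Morita extensions on each side
lead to logically equivalent theories.
\end{theo}

We shall expand the generic models and let the theories follow. The next lemma
makes this possible, because its hypotheses on the new symbols mention no
formulas.

\begin{lemma}[``Recognition of extensions'']\label{step}
Let $M$ be a generic model of a theory $\mathbb S$. Let $N$ be obtained from
$M$ by adjoining, under new symbols, any set of items of the following kinds:
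\begin{enumerate}
\item a finite non-empty product of sorts of $M$, with its projections;
\item a finite non-empty coproduct of sorts of $M$, with its injections;
\item a compact object, with a monomorphism into a sort of $M$;
\item an object, with an epimorphism onto it from a sort of $M$ whose kernel
pair is compact;
\item a compact subobject of some $M\vec A$, as a relation;
\item an arrow $M\vec A\to MB$, as a function.
\end{enumerate}
Then $N$ is a generic model of a Morita extension of $\mathbb S$.
\end{lemma}

\begin{proof}
The image in (3), the kernel pair in (4) and the relation in (5) are compact.
So is the graph in (6), being isomorphic to the definable object $M\vec A$. By
Lemma \ref{compact}(b), each is $\sem\phi_M$ for some $\phi$. The sequents
saying that $\phi$ is an equivalence relation in (4), or total and
single-valued in (6), hold in $M$, so $\mathbb S$ proves them. Each item thus
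gives a definition of the kind with the same number in Definition \ref{ext}.
The structure $N$ is a model of the resulting Morita extension, and it is
generic by Corollary \ref{generic}.
\end{proof}

\begin{cons}[$W$]
Since the classifying toposes are equivalent, a single topos contains generic
models $U$ of $\T$ and $U'$ of $\T'$.

Let $B$ be a sort of $\Sigma'$. The object $U'B$ is compact by Lemma
\ref{compact}(b) for $U'$. By Lemma \ref{compact}(a) for $U$, it therefore has
a finite cover by $U$-definable objects
\[
Z_i\subseteq P_i=\prod_jUA_{ij}\qquad(1\leq i\leq n).
\]
Using an inhabited sort $S$ of $\T$, we arrange that $n\geq1$ and that each
$P_i$ has at least one factor. If the cover is empty, add
$\sem{x{:}S.\bot}_U$ to it. If $P_i$ has no factors, replace $Z_i$ by the
definable object $Z_i\times US\subseteq US$, which maps onto $Z_i$.

Put $C=\coprod_iP_i$ and $D=\coprod_iZ_i$. We obtain a diagram
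\[
UA_{ij}\xleftarrow{\ \pi_{ij}\ }P_i\xrightarrow{\ \rho_i\ }C
\xleftarrow{\ \iota\ }D\xrightarrow{\ \epsilon\ }U'B .
\]
Here $D$ is compact, $\iota$ is a monomorphism and $\epsilon$ is an
epimorphism. The kernel pair of $\epsilon$ is compact by Lemma
\ref{compact}(c) for $U'$.

Choose such a diagram for every sort $B$ of $\Sigma'$. Exchanging the two
theories, choose for every sort $A$ of $\Sigma$ a diagram
\[
U'B_{kl}\xleftarrow{\ \pi'_{kl}\ }P'_k\xrightarrow{\ \rho'_k\ }C'
\xleftarrow{\ \iota'\ }D'\xrightarrow{\ \epsilon'\ }UA
\]
with the same properties. Let $W$ be the structure consisting of $U$, $U'$ and
all these diagrams. Each diagram receives its own fresh sort symbols for the
objects in its three middle positions, and its own fresh function symbols for
its arrows.
\end{cons}

\begin{proof}[Proof of Theorem \ref{backward}]
Build $W$ from $U$, and also from $U'$, in the following order. Each row treats
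all the diagrams at once.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l|c}
Step & Starting from $U$, add & Starting from $U'$, add & Kind\\ \hline
1 & $P_i$ with $\pi_{ij}$ & $P'_k$ with $\pi'_{kl}$ & (1)\\
2 & $C$ with $\rho_i$ & $C'$ with $\rho'_k$ & (2)\\
3 & $D$ with $\iota$ & $D'$ with $\iota'$ & (3)\\
4 & the sorts of $\Sigma'$, with $\epsilon$
  & the sorts of $\Sigma$, with $\epsilon'$ & (4)\\
5 & $P'_k$ with $\pi'_{kl}$ & $P_i$ with $\pi_{ij}$ & (1)\\
6 & $C'$ with $\rho'_k$ & $C$ with $\rho_i$ & (2)\\
7 & $D'$ with $\iota'$ & $D$ with $\iota$ & (3)\\
8 & $\epsilon'$ and the rest of $\Sigma'$
  & $\epsilon$ and the rest of $\Sigma$ & (5), (6)
\end{tabular}
\end{center}
In either column, each row adds items of the indicated kind in Lemma
\ref{step}, over sorts that are already present. For rows 1--7 the hypotheses
were verified in the Construction. For row 8 we need only that the relations of
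$U'$ and $U$ are compact, and this is Lemma \ref{compact}(b).

Eight applications of Lemma \ref{step} to each column give Morita chains from
$\T$ and from $\T'$ whose last terms both have $W$ as a generic model. These
two theories have the same signature, and each proves exactly the sequents that
hold in $W$. So they are logically equivalent.
\end{proof}

Theorems \ref{forward} and \ref{backward} together give the result of
Tsementzis.

\begin{theo}\label{main}
For coherent theories, T-Morita equivalence and J-Morita equivalence coincide.
\qed
\end{theo}

\section{Generalizations}\label{gen}

The four variants in \cite[\S5]{Ts} change Definition \ref{ext} as follows. In
each case the defining formulas are taken from the logic in question. For
geometric theories, coproduct sorts may be indexed by any non-empty set. For
regular theories there are no coproduct sorts. For cartesian theories there are
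neither coproduct nor quotient sorts, but singleton sorts (products with $n=0$)
are allowed, and no inhabited sort is needed. In the cartesian case J-Morita
equivalence means equivalence of the syntactic categories.

\begin{theo}
With these conventions, T-Morita and J-Morita equivalence coincide for
geometric theories, for regular theories and for cartesian theories.
\end{theo}

\begin{proof}
Theorem \ref{site} holds for geometric theories with set-indexed covering
families, and for regular theories with one-element covering families
\cite[D1.4, D3.1]{Elephant}. Section \ref{ttoj} applies unchanged to both.

In the geometric case, the second half of the proof of Lemma \ref{compact}(b)
shows that every subobject of $U\vec A$ is definable. Section \ref{jtot} then
applies with all compactness conditions deleted, and with set-indexed covers
and coproducts.

In the regular case, read ``finite cover'' as ``one-element cover'' throughout,
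including in the definition of compactness. Lemmas \ref{compact} and \ref{step}
keep their proofs, and no disjunction occurs. The Construction has $n=1$, so we
take $C$ to be the sort $P_1$, and likewise for $C'$, and omit rows 2 and 6.

In the cartesian case, replace toposes and inverse image functors by categories
with finite limits and functors preserving them. Now $\C_\T$ itself contains a
generic model. It satisfies exactly the provable cartesian sequents, and every
object of $\C_\T$ and every subobject of a product of sorts is definable in it
\cite[D1.4.4--D1.4.7]{Elephant}. Without kinds (2) and (4), Section \ref{ttoj}
uses only finite limits, and Lemma \ref{step} holds with no compactness
conditions and with empty products allowed. To form $W$, choose monomorphisms
$\iota\colon U'B\to P$ and $\iota'\colon UA\to P'$ into products of sorts of
$U$ and of $U'$, respectively. From $U$ we reach $W$ in four steps: the
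products $P$; the sorts $B$, as subsorts; the products $P'$; and the arrows
$\iota'$ with the rest of $\Sigma'$. The chain from $U'$ is symmetric.
\end{proof}

A classical first-order theory $\T$ has a \emph{Morleyization} $\T_m$
\cite[D1.5.13]{Elephant}. This is a coherent theory with two extra relation
symbols $C_\phi,D_\phi$ for each first-order formula $\phi$. Its axioms are a
coherent rewriting, by recursion on $\phi$, of the axioms of $\T$ and the
definitions $C_\phi\dashv\vdash\phi$ and $D_\phi\dashv\vdash\neg\phi$, to which
they are classically equivalent. We use freely that a coherent sequent which
follows classically from a coherent theory has a coherent proof, by
completeness for models in sets \cite[D1.5]{Elephant}. In particular, every
coherent formula of $\T_m$ has a provable complement of the form $D_\phi$.

\begin{theo}
Classical first-order theories $\T$ and $\T'$ are T-Morita equivalent exactly
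when $\T_m$ and $\T'_m$ are J-Morita equivalent.
\end{theo}

\begin{proof}
Classically, $\T_m$ is logically equivalent to a Morita extension of $\T$, and
a coherent Morita chain is a first-order one. So Theorem \ref{backward} gives
the implication from right to left.

For the converse, let $\T^+$ be a first-order Morita extension of $\T$. It
suffices to show that $\T_m$ and $(\T^+)_m$ are J-Morita equivalent. Replacing
each defining formula $\phi$ by $C_\phi$ gives a coherent Morita extension
$\mathbb S$ of $\T_m$. Let $V$ be a generic model of $\mathbb S$. Its reduct
$U$ is a generic model of $\T_m$.

We claim that every $V$-definable $R\subseteq V\vec A$ has a $V$-definable
complement. Take a finite cover $f_i\colon Z_i\to V\vec A$ by $U$-definable
objects. By Lemma \ref{compact}, $f_i^{-1}R$ is $V$-definable, hence compact,
hence $U$-definable. So it has a $U$-definable complement $Q_i$ in $Z_i$. The
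union $\bigcup_if_i(Q_i)$ is $V$-definable and disjoint from $R$, and together
with $R$ it covers $V\vec A$. This proves the claim.

Thus, classically and modulo $\mathbb S$, coherent formulas are closed under
negation, and every first-order formula is equivalent to a coherent one. The
symbols $C_\psi,D_\psi$ of $(\T^+)_m$ that are missing from $\mathbb S$
therefore have coherent definitions. So $(\T^+)_m$ is logically equivalent to a
coherent Morita extension of $\mathbb S$, and Theorem \ref{forward} applies.
\end{proof}

\section{Applications and Implications}\label{app}

We return to coherent theories. The proof of Theorem \ref{main} did not use the
transitivity of T-Morita equivalence, which is now a consequence.

\begin{cor}
Suppose that two theories with disjoint signatures are joined by a finite
zigzag of Morita extensions, renamings and logical equivalences. Then they are
T-Morita equivalent, by chains of eight extensions each. If both signatures are
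finite, all signatures in these chains can be taken finite.
\end{cor}

\begin{proof}
The zigzag preserves the classifying topos by Section \ref{ttoj}, so Theorem
\ref{backward} applies. The Construction adds finitely many symbols for each
sort.
\end{proof}

It remains to discuss the side condition mentioned in Section \ref{tj}. Call a
Morita extension \emph{restricted} if it forms new sorts only from inhabited
ones. Theorem \ref{forward} covers restricted extensions as a special case.

\begin{prop}
If all sorts of $\T$ and $\T'$ are inhabited, the extensions in Theorem
\ref{backward} are restricted. So for such theories Theorem \ref{main} also
holds with the side condition imposed.
\end{prop}

\begin{proof}
A sort is inhabited exactly when its interpretation in a generic model maps
epimorphically to $1$. In each diagram of the Construction, $P_i$ is a finite
product of such objects, $C$ receives an arrow from $P_1$, and $D$ maps onto
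$U'B$. The same applies to the primed diagrams. So every sort in either chain
is inhabited.
\end{proof}

Some hypothesis on the sorts is needed here.

\begin{exam}
Let $\T$ have two sorts $I$ and $A$, with axioms saying only that $I$ is a
singleton. Let $\T'$ have one sort $X$, a constant $c$ and a predicate $P$,
with axioms $\top\vdash_x x=c\vee P(x)$ and $P(c)\vdash\bot$. Each theory has
an inhabited sort. The assignments $X=A+1$ and $A=\sem{x.P(x)}$ give an
equivalence between their categories of models, naturally in the topos. So they
are J-Morita equivalent.

Consider the property that every inhabited sort is finite in every model in
sets. It holds for $\T$ and fails for $\T'$. It holds for a restricted
extension if and only if it holds for the base theory. Indeed, every model
expands (Proposition \ref{reduct}), the same old sorts are inhabited in both
theories (Corollary \ref{generic}), and the four sort constructions preserve
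finiteness. Hence chains of restricted extensions cannot lead from $\T$ and
$\T'$ to logically equivalent theories.
\end{exam}

\begin{thebibliography}{99}

\bibitem{BH} T.~W. Barrett and H.~Halvorson, \emph{Morita equivalence},
Rev. Symb. Log. \textbf{9} (2016), 556--582.

\bibitem{Caramello} O.~Caramello, \emph{Theories, Sites, Toposes},
Oxford University Press, 2018.

\bibitem{DPM} A.~D'Arienzo, V.~Pagano and I.~M.~J. McInnis,
\emph{Bicategories, biequivalence, and bi-interpretability}, arXiv:2011.14056.

\bibitem{Harnik} V.~Harnik, \emph{Model theory vs.\ categorical logic: two
approaches to pretopos completion (a.k.a.\ $T^{\mathrm{eq}}$)}, in Models,
Logics, and Higher-Dimensional Categories, CRM Proc. Lecture Notes 53,
Amer. Math. Soc., 2011.

\bibitem{Hutzler} M.~Hutzler, \emph{Syntactic presentations for glued toposes
and for crystalline toposes}, dissertation, Universit\"at Augsburg, 2021,
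arXiv:2206.11244.

\bibitem{Elephant} P.~T. Johnstone, \emph{Sketches of an Elephant: A Topos
Theory Compendium}, Oxford University Press, 2002.

\bibitem{MM} S.~Mac Lane and I.~Moerdijk, \emph{Sheaves in Geometry and Logic},
Springer, 1992.

\bibitem{MR} M.~Makkai and G.~E. Reyes, \emph{First Order Categorical Logic},
Lecture Notes in Math. 611, Springer, 1977.

\bibitem{McE} P.~A. McEldowney, \emph{On Morita equivalence and
interpretability}, Rev. Symb. Log. \textbf{13} (2020), 388--415.

\bibitem{Ts} D.~Tsementzis, \emph{A syntactic characterization of Morita
equivalence}, J. Symb. Log. \textbf{82} (2017), 1181--1198. Our references are
to the preprint, arXiv:1507.02302.

\end{thebibliography}

\end{document}
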